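\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cl}{\mathscr{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}

\title{The Capacity of Local PIR over Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local private information retrieval (PIR), a user downloads a file from a distributed storage system and hides its identity from each server that stores it. We study this problem when the servers are the vertices of a graph and the files are its edges. The capacity was previously known for stars, cycles, and paths with an odd number of vertices. In this paper, we determine it for every simple graph. Its reciprocal is the minimum cost per edge of a fractional cover by stars, where a star with $b$ edges centered at a vertex of degree $d$ costs $d+b(b-1)$. In particular, all $d$-regular graphs have the same capacity, which is asymptotic to $1/(2\sqrt d)$. The upper bound holds for arbitrary, possibly nonlinear, schemes, and it is attained by a linear scheme with deterministic queries. Finally, we extend the upper bound to multigraphs and give a scheme that attains it for every complete multigraph.
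\end{abstract}

\section{Introduction}

A private information retrieval (PIR) scheme \cite{CKGS98} lets a user obtain one of several files from a collection of servers, so that no single server learns which file was requested. When the files are long, the download dominates the communication. The efficiency of a scheme is then measured by its rate, the file size divided by the download, and the supremum of the achievable rates is called the capacity. Sun and Jafar \cite{SJ17} found the capacity of a system in which every server holds every file.

Large systems keep each file on only a few servers. Raviv \emph{et al.} \cite{RTY20} described such a system by a graph whose vertices are the servers and whose edges are the files, so that each file is stored on its two endpoints (see also \cite{BU19}). Sadeh \emph{et al.} \cite{SGT23} bounded the PIR capacity in terms of the structure of the graph. Further bounds, and exact values for particular graphs and multigraphs, appear in \cite{YJ23,KMMTU26,GWXZ25}. These works require that the request be hidden from all servers, including those that do not store the requested file. This is expensive: for a regular graph on $N$ vertices the capacity is at most $2/N$ \cite{SGT23}, however small the degree is.

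Meel, Nomeir and Ulukus \cite{MNU26a,MNU26b} introduced \emph{local PIR}, in which a server only has to be unable to tell apart requests for the files that it stores. They constructed schemes for edge-transitive, bipartite and general graphs, and for multigraphs. They also proved upper bounds for cycles and paths, and obtained the exact capacity of stars, of cycles, and of paths with an odd number of vertices. For the complete graph on $N$ vertices their scheme has rate about $1/(2\sqrt N)$, and its optimality was left open. The follow-up work \cite{NMU26} considers more general privacy requirements, for which the local PIR capacity serves as an upper bound.

In this work, we determine the local PIR capacity of every simple graph. It is given by a linear program that can be solved in polynomial time. The formula shows that the scheme of \cite{MNU26b} is optimal for complete graphs, and that the capacity of a regular graph depends only on its degree. We also determine the capacity of complete multigraphs with $r$ files on each edge. There, the rate exceeds that of the schemes in \cite{MNU26b} by a factor that tends to $\sqrt2$ as $N$ and $r$ grow. Table~\ref{tab:summary} lists the results.

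\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
Storage graph & Local PIR capacity & Reference\\ \hline\hline
Simple graph $G$ & $|E|/\Phi_1(G)$ & Theorem~\ref{thm:simple}\\ \hline
$d$-regular graph & $1/\psi_1(d)$ & Corollary~\ref{cor:families}\\ \hline
Complete bipartite graph $K_{m,n}$, $m\le n$ & $1/\psi_1(m)$ & Corollary~\ref{cor:families}\\ \hline
Wheel & $2/5$ & Corollary~\ref{cor:families}\\ \hline
Path on $N\ge3$ vertices & $(N-1)/(2N-4)$ & Corollary~\ref{cor:families}\\ \hline
Complete multigraph $K_N^{(r)}$ & $1/\psi_c(N-1)$ & Theorem~\ref{thm:multi}\\ \hline
Multigraph $G^{(r)}$ & at most $|E|/\Phi_c(G)$ & Theorem~\ref{thm:upper}\\ \hline
\end{tabular}
\caption{Main results. Here $c=2-2^{1-r}$ and $\psi_c(d)=\min_{b\in[d]}(cd/b+b-1)$. The parameter $\Phi_c(G)$ is defined in Section~\ref{sec:problem}.}
\label{tab:summary}
\end{table}

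Most of the work goes into the upper bound, which builds on two existing techniques. The first, from \cite{SGT23}, is to expand the answer of one server over its files by the chain rule, and to evaluate each term under a different request. The second comes from exact-repair regenerating codes with $k=d$. Their tradeoff was determined for linear codes in \cite{PK15,EMT15,Duu15}, where Duursma \cite{Duu15} argued by shortening the code, and very recently for arbitrary codes by Tian \cite{Tian26}. We use an entropic form of repeated shortening, based on the conditionally independent copies of Zhang and Yeung \cite{ZY98}. With a single answering server and equal weights on the files, this gives the type of inequality found in those works, and we do not claim that case as new.

Local PIR raises two further difficulties. First, both servers that store the requested file contribute to it, and one symbol from a common neighbor can cancel interference in both of their answers. We handle this by shortening at each server separately, and coupling the two processes through shared reference databases and a shared random order. Second, in an irregular graph the files must be given unequal weights. We handle this by a bipartite matching argument. All the proofs are given in full.

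The paper proceeds as follows. Section~\ref{sec:problem} defines the model and the linear program. Section~\ref{sec:upper} proves the upper bound. Sections~\ref{sec:simple} and~\ref{sec:multi} give the matching schemes for simple graphs and for complete multigraphs. Section~\ref{sec:conclusion} lists some open questions.

\section{Problem statement and notations}\label{sec:problem}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. Let $G=([N],E)$ be a simple graph without isolated vertices, and let $d_u$ be the degree of the vertex $u$. The multigraph $G^{(r)}$ is obtained by replacing each edge by $r$ parallel edges, so $G^{(1)}=G$. Throughout the paper,
\[
c=1+\tfrac12+\dots+2^{1-r}=2-2^{1-r}.
\]

We follow the model of \cite{MNU26b}. There are $N$ non-colluding servers and $K=r|E|$ files. Each edge $uv\in E$ carries $r$ files, which are stored on the servers $u$ and $v$. The files are independent and uniform in $\mathbb F^L$, where $\mathbb F$ is a finite field, and entropy is measured in symbols of $\mathbb F$.

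The user holds private randomness $\cR$, independent of the files. To retrieve the file $W_\theta$, it sends to each server $u$ a query $Q_u^\theta$, which is a function of $\theta$ and $\cR$. The query may be empty. On receiving a query $q$, server $u$ applies a function $f_{u,q}$ to its files and returns the result. We denote the answer to $Q_u^\theta$ by $A_u^\theta$, and omit $\theta$ when it is fixed. A local PIR scheme must satisfy two conditions.

\medskip
\noindent\textbf{Reliability:} For every $\theta$ we have $H(W_\theta\mid A_1^\theta,\dots,A_N^\theta,\cR)=0$.

\medskip
\noindent\textbf{Local privacy:} For every server $u$, the distribution of $Q_u^\theta$ is the same for all the files $W_\theta$ stored on $u$.

\medskip
The request is uniformly distributed, so the \emph{rate} of the scheme is
\[
R=\frac{KL}{\sum_\theta\sum_{u\in[N]}H(A_u^\theta)}.
\]
The \emph{local PIR capacity} $\Cl(G^{(r)})$ is the supremum of $R$ over all schemes and all $L$. When a file on the edge $uv$ is requested, we call the servers other than $u$ and $v$ \emph{helpers}. Their queries are not constrained by privacy.

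A \emph{star} $S$ of $G$ consists of a vertex $u$, called its center, and a nonempty set of edges incident to $u$. We write $|S|$ for the number of its edges, and define its \emph{cost} by
\[
\kappa_c(S)=c\,d_u+|S|(|S|-1).
\]
The minimum cost of a fractional cover of $E$ by stars is
\begin{equation}\label{eq:primal}
\Phi_c(G)=\min\Big\{\sum_S\kappa_c(S)y_S:\ y\ge0,\ \sum_{S\ni e}y_S\ge1\text{ for every }e\in E\Big\}.
\end{equation}
By linear programming duality,
\begin{equation}\label{eq:dual}
\Phi_c(G)=\max\Big\{\sum_{e\in E}p_e:\ p\ge0,\ \sum_{e\in S}p_e\le\kappa_c(S)\text{ for every star }S\Big\}.
\end{equation}
For a given center $u$ and size $b$, only the $b$ largest values $p_{uw}$ matter in \eqref{eq:dual}. Their sum equals $\min_z\big(bz+\sum_w(p_{uw}-z)^+\big)$. Hence \eqref{eq:dual} can be rewritten as a linear program of polynomial size.

\section{An upper bound for the local PIR capacity}\label{sec:upper}

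This section is devoted to the following theorem. We prove it for all $r$ at once, since the parallel edges enter only through one short lemma.

\begin{theorem}\label{thm:upper}
For every graph $G$ and every $r\ge1$,
\[
\Cl(G^{(r)})\le\frac{|E|}{\Phi_c(G)}.
\]
\end{theorem}

Fix a scheme and an optimal solution $p$ of \eqref{eq:dual}. Choose a positive integer $T$ with $2T\ge\max_ep_e$, and split each $p_e$ into the pieces
\[
\lambda_e^t=\min\big\{2,\,(p_e-2(t-1))^+\big\},\qquad t\in[T].
\]
They satisfy
\begin{equation}\label{eq:lambda}
0\le\lambda_e^t\le2,\qquad \sum_{t=s}^T\lambda_e^t=(p_e-2(s-1))^+\quad\text{for }s\in[T].
\end{equation}
Let $h_u=H(A_u^\theta\mid Q_u^\theta)$, where $W_\theta$ is any file stored on $u$. By local privacy, the choice of this file does not matter.

We shall reveal side information about the files in $T$ rounds. Lemma~\ref{lem:server} limits how much the answer of a server can tell about its files in the presence of this side information. Lemma~\ref{lem:helpers} shows that, in each round, whatever is still unknown about the requested file must be paid for by a new part of the helpers' answers.

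\subsection{Generating the side information}

For distinct servers $a,w$, let $X_{aw}=X_{wa}$ be the tuple of the $r$ files on the edge $aw$, or a constant if $aw\notin E$. Let $\tX^1,\dots,\tX^T$ be independent copies of the whole database $X=(X_{aw})$. We call them \emph{reference databases}. Given a linear order $\prec$ on $[N]\setminus\{a\}$, we write $X_{a,\prec w}=(X_{aw'})_{w'\prec w}$, and use the subscripts $\succ w$ and $\succeq w$ in the same way. The superscript $<t$ collects the rounds $1,\dots,t-1$.

\begin{definition}\label{def:channel}
Fix a server $a$, a query $q$, a linear order $\prec$ on $[N]\setminus\{a\}$, and the values of the reference databases. For $w\ne a$ and $t\in[T]$, the channel $\Gamma_{a,w}^t$ is defined by induction on $t$. Its input is a value $x$ of $X_{aw}$.
\begin{itemize}
\item[(a)] For every $w'\succ w$, draw a fresh copy $X'_{w'}$ of $X_{aw'}$ and feed it to each of the channels $\Gamma_{a,w'}^1,\dots,\Gamma_{a,w'}^{t-1}$.
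\item[(b)] Output everything that these channels returned, together with the answer
\[
f_{a,q}\big(\tX^t_{a,\prec w},\ x,\ (X'_{w'})_{w'\succ w}\big).
\]
\end{itemize}
Every use of a channel takes fresh independent randomness.
\end{definition}

Note that $\Gamma_{a,w}^t$ depends on the reference databases only through $\tX^{<t}$ and $\tX^t_{a,\prec w}$.

To each file $W_\theta$, say on the edge $uv$, we associate the following experiment. Choose a uniformly random linear order $\prec_u$ on $[N]\setminus\{u\}$, and let $\prec_v$ be the order on $[N]\setminus\{v\}$ obtained from it by writing $u$ in place of $v$. Thus both orders are uniform, they agree on the helpers, and the edge $uv$ occupies the same position in both. The order $\prec_u$, the database, the reference databases and $\cR$ are independent. Run the scheme with the request $\theta$. For $a\in\{u,v\}$, $w\ne a$ and $t\in[T]$, let $Z_{a,w}^t$ be the output of $\Gamma_{a,w}^t$ on the input $X_{aw}$, where the channels are built from $Q_a$, $\prec_a$ and $\tX^1,\dots,\tX^T$. Let $F$ consist of the files stored on neither $u$ nor $v$, and put
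\[
\Omega=(\cR,\ F,\ \prec_u,\ \tX^1,\dots,\tX^T).
\]
The next observation is immediate from the construction and from local privacy.

\begin{observation}\label{obs}
\begin{itemize}
\item[]
\item[(i)] Given $\Omega$, the files stored on $u$ or $v$ are independent and uniform, and each $Z_{a,w}^t$ is generated from $X_{aw}$ with its own independent randomness.
\item[(ii)] Let $a\in\{u,v\}$. The joint distribution of $A_a$ and all the $X_{aw},Z_{a,w}^t$ given $\Omega$ depends only on $(Q_a,\prec_a,\tX^1,\dots,\tX^T)$. The distribution of this tuple is the same for all the files $W_\theta$ stored on $a$.
\end{itemize}
\end{observation}

Orders in subscripts always refer to the order of the server in question. Define the \emph{view} of the pair $(a,w)$ in round $t$, and the information that it carries, by
\[
Y_{a,w}^t=\big(X_{a,\prec w},\ Z_{a,\succ w}^{<t},\ A_a\big),\qquad
J_{a,w}^t=I(X_{aw};Y_{a,w}^t\mid\Omega).
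\]
By Observation~\ref{obs}(ii), $J_{a,w}^t$ does not depend on which file of server $a$ is requested. Also, $H(A_a\mid\Omega)=h_a$.

We will often argue \emph{for a fixed order}, that is, conditionally on a value of $\prec_u$. Since the order is part of $\Omega$, averaging over it recovers the information quantities of the full experiment. For $P\subseteq\{u,v\}$ we write $X_{P,w}=(X_{aw})_{a\in P}$, and define $Z_{P,w}^t$ and $Y_{P,w}^t$ similarly.

The channel $\Gamma_{a,w}^t$ simulates the view $Y_{a,w}^t$. The next lemma states that the simulation is faithful, and that it remains faithful for the two servers jointly at all positions after the requested edge.

\begin{lemma}\label{lem:copy}
Fix the order and a round $t$. Suppose that either $P=\{u\}$ and $w\ne u$, or $P=\{u,v\}$ and $w$ is a helper with $v\prec_uw$. Then every function $V$ of $(X_{P,w},\cR,F)$ satisfies
\[
I(V;Z_{P,w}^t\mid Z_{P,w}^{<t},\Omega)=I(V;Y_{P,w}^t\mid Z_{P,w}^{<t},\Omega).
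\]
\end{lemma}

Lemma~\ref{lem:copy} is proved in Appendix~\ref{app:copy}.

\subsection{Bounding the information in a single answer}

\begin{lemma}\label{lem:server}
Every server $u$ satisfies
\[
\sum_{w:\,uw\in E}\ \sum_{t=1}^T\lambda_{uw}^tJ_{u,w}^t\le c\,d_uh_u.
\]
\end{lemma}

\begin{proof}
Consider the experiment of any file stored on $u$, and let
\[
i_w^t=I(X_{uw};Z_{u,w}^t\mid Z_{u,w}^{<t},\Omega).
\]
Write $X_u$ for all the files of $u$ and $Z_u^{<t}=(Z_{u,w}^{<t})_{w\ne u}$. For a fixed order,
\begin{align}
\sum_{w\ne u}I(X_{uw};Z_{u,w}^t\mid Z_{u,w}^{<t},\Omega)
&=\sum_{w\ne u}I(X_{uw};Y_{u,w}^t\mid Z_{u,w}^{<t},\Omega)\label{s1}\\
&=\sum_{w\ne u}I(X_{uw};A_u\mid X_{u,\prec w},Z_{u,\succeq w}^{<t},\Omega)\label{s2}\\
&=\sum_{w\ne u}I(X_{uw};A_u\mid X_{u,\prec w},Z_u^{<t},\Omega)\label{s3}\\
&=I(X_u;A_u\mid Z_u^{<t},\Omega)\le h_u,\label{s4}
\end{align}
where \eqref{s1} is Lemma~\ref{lem:copy} with $P=\{u\}$; \eqref{s2} holds because $(X_{u,\prec w},Z_{u,\succ w}^{<t})$ is independent of $(X_{uw},Z_{u,w}^{<t})$ given $\Omega$; \eqref{s3} holds because $Z_{u,\prec w}^{<t}$ is generated from $X_{u,\prec w}$ and $\Omega$ with independent randomness; and \eqref{s4} uses the chain rule. Averaging over the order gives
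\begin{equation}\label{eq:row}
\sum_{w\ne u}i_w^t\le h_u\qquad\text{for every }t\in[T].
\end{equation}

Next we bound $J_{u,w}^t$ in two ways. In the view $Y_{u,w}^t$, everything except $A_u$ is jointly independent of $X_{uw}$ given $\Omega$. Hence $J_{u,w}^t\le H(A_u\mid\Omega)=h_u$. Moreover, by the chain rule and Lemma~\ref{lem:copy},
\[
J_{u,w}^t\le I(X_{uw};Z_{u,w}^{<t}\mid\Omega)+I(X_{uw};Y_{u,w}^t\mid Z_{u,w}^{<t},\Omega)=\sum_{s=1}^ti_w^s.
\]
We combine the two bounds by setting
\[
m_w^t=\min\Big\{h_u,\sum_{s\le t}i_w^s\Big\}-\min\Big\{h_u,\sum_{s<t}i_w^s\Big\}.
\]
Then $0\le m_w^t\le i_w^t$ and $J_{u,w}^t\le\sum_{s\le t}m_w^s$. By \eqref{eq:lambda},
\begin{equation}\label{eq:match}
\sum_{w:\,uw\in E}\sum_{t=1}^T\lambda_{uw}^tJ_{u,w}^t\le\sum_{w:\,uw\in E}\sum_{s=1}^T(p_{uw}-2(s-1))^+\,m_w^s.
\end{equation}

If $h_u=0$, the right-hand side vanishes and we are done. Otherwise, consider the nonnegative matrix $(m_w^s/h_u)$, indexed by the neighbors $w$ of $u$ and the rounds $s$. Its sums over $w$ are at most $1$ by \eqref{eq:row}, and its sums over $s$ are at most $1$ by the definition of $m_w^s$. By the Birkhoff--von Neumann theorem, in its form for doubly substochastic matrices, it is a convex combination of incidence matrices of matchings between neighbors and rounds. It therefore suffices to show that every such matching $\mathcal M$ satisfies
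\[
\sum_{(w,s)\in\mathcal M}(p_{uw}-2(s-1))^+\le c\,d_u.
\]
Discard the zero terms, and suppose that $b\ge1$ terms remain. Their edges $uw$ form a star $S$ centered at $u$. Their rounds are distinct, so the numbers $2(s-1)$ add up to at least $b(b-1)$. The sum is thus at most $\sum_{e\in S}p_e-b(b-1)$, which is at most $c\,d_u$ by \eqref{eq:dual}.
\end{proof}

\subsection{Bounding the download from the helpers}

For a file $W_\theta$ on the edge $uv$, define in its experiment
\[
M_\theta^t=I(W_\theta;Y_{u,v}^t,Y_{v,u}^t\mid\Omega).
\]

\begin{lemma}\label{lem:helpers}
Every file $W_\theta$ on the edge $uv$ satisfies
\[
\sum_{w\notin\{u,v\}}H(A_w^\theta)\ge\sum_{t=1}^T\lambda_{uv}^t\,(L-M_\theta^t).
\]
\end{lemma}

\begin{proof}
Fix the order, let $P=\{u,v\}$, and let $\cH$ be the set of helpers $w$ with $v\prec_uw$. For $w\in\cH$, let $\cH_w$ be the set of elements of $\cH$ that precede $w$. The answer of a helper $w$ is a function of $(X_{P,w},\cR,F)$.

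Fix a round $t$ and put $Y^t=(Y_{u,v}^t,Y_{v,u}^t)$. This variable consists of the answers $A_u,A_v$, the files $X_{P,w}$ for the helpers $w\notin\cH$, and the side information $Z_{P,w}^{<t}$ for $w\in\cH$. In particular, $Y^t$ and $\Omega$ determine the answers of all servers outside $\cH$. Therefore
\begin{align}
H(W_\theta\mid Y^t,\Omega)
&=\sum_{w\in\cH}I(W_\theta;A_w\mid Y^t,A_{\cH_w},\Omega)\label{h1}\\
&\le\sum_{w\in\cH}I(A_w;W_\theta,Y^t,A_{\cH_w}\mid Z_{P,w}^{<t},\Omega)\label{h2}\\
&\le\sum_{w\in\cH}I\big(A_w;Y_{P,w}^t,(Z_{P,w'}^{<t})_{w'\in\cH_w}\mid Z_{P,w}^{<t},\Omega\big)\label{h3}\\
&=\sum_{w\in\cH}I(A_w;Y_{P,w}^t\mid Z_{P,w}^{<t},\Omega)\label{h4}\\
&=\sum_{w\in\cH}I(A_w;Z_{P,w}^t\mid Z_{P,w}^{<t},\Omega).\label{h5}
\end{align}
Here \eqref{h1} follows from reliability and the chain rule, and \eqref{h2} holds because $Z_{P,w}^{<t}$ is part of $Y^t$. For \eqref{h3}, note that $Y_{P,w}^t$ contains $A_u$, $A_v$, $X_{uv}$, the files $X_{P,w'}$ for all the helpers $w'$ before $w$, and $Z_{P,w'}^{<t}$ for all the helpers $w'$ after $w$. Together with $(Z_{P,w'}^{<t})_{w'\in\cH_w}$ and the conditioning, it therefore determines $W_\theta$, $Y^t$ and $A_{\cH_w}$. Equality \eqref{h4} holds because the variables that were dropped are generated with independent randomness from $\Omega$ and from files contained in $Y_{P,w}^t$. Finally, \eqref{h5} is Lemma~\ref{lem:copy}.

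Multiply by $\lambda_{uv}^t/2\in[0,1]$ and sum over $t$. By the chain rule over the rounds,
\[
\frac12\sum_{t=1}^T\lambda_{uv}^tH(W_\theta\mid Y^t,\Omega)
\le\sum_{w\in\cH}I(A_w;Z_{P,w}^1,\dots,Z_{P,w}^T\mid\Omega)
\le\sum_{w\in\cH}H(A_w\mid\cR).
\]
Now average over the order. The average of $H(W_\theta\mid Y^t,\Omega)$ is $L-M_\theta^t$, since $W_\theta$ is independent of $\Omega$. The numbers $H(A_w\mid\cR)$ do not depend on the order, and each helper belongs to $\cH$ with probability $1/2$. Since $H(A_w\mid\cR)\le H(A_w)$, the lemma follows.
\end{proof}

It remains to relate $M_\theta^t$ to the quantities of Lemma~\ref{lem:server}. For $r=1$ this only uses conditional independence. For larger $r$ we apply the recursion of Sun and Jafar \cite{SJ17} to the two views.

\begin{lemma}\label{lem:pair}
Let $W_1,\dots,W_r$ be the files on the edge $uv$. Then, for every $t\in[T]$,
\[
\frac1r\sum_{j=1}^rM_j^t\le\frac{J_{u,v}^t+J_{v,u}^t}{c}.
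\]
\end{lemma}

\begin{proof}
Write $Y_u=Y_{u,v}^t$ and $Y_v=Y_{v,u}^t$. For $B\subseteq[r]$, let $W_B=(W_j)_{j\in B}$ and
\[
g(B)=I(X_{uv};Y_u\mid W_B,\Omega)+I(X_{uv};Y_v\mid W_B,\Omega).
\]
By Observation~\ref{obs}(ii), $g(B)$ has the same value in the experiments of all the $r$ files. Clearly $g(\emptyset)=J_{u,v}^t+J_{v,u}^t$ and $g([r])=0$. The servers $u$ and $v$ share no files other than $X_{uv}$, so by Observation~\ref{obs}(i) the views $Y_u$ and $Y_v$ are independent given $(X_{uv},\Omega)$. For $j\notin B$, the experiment of $W_j$ gives
\begin{align}
g(B)&\ge I(X_{uv};Y_u,Y_v\mid W_B,\Omega)\label{p1}\\
&=I(W_j;Y_u,Y_v\mid W_B,\Omega)+I(X_{uv};Y_u,Y_v\mid W_{B\cup\{j\}},\Omega)\notag\\
&\ge M_j^t+\tfrac12\,g(B\cup\{j\}),\label{p2}
\end{align}
where \eqref{p1} follows from this conditional independence, and \eqref{p2} holds because $W_j$ and $W_B$ are independent given $\Omega$, and because the pair of views carries at least as much information as either one of them. Iterating, we get $g(\emptyset)\ge\sum_{k=1}^r2^{1-k}M_{j_k}^t$ for every ordering $j_1,\dots,j_r$ of $[r]$. Averaging over the orderings proves the lemma.
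\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Server $u$ stores $rd_u$ files, and $H(A_u^\theta)\ge h_u$ when any of them is requested. Separating these answers from those of the helpers, we obtain
\begin{align}
\frac1r\sum_\theta\sum_{u\in[N]}H(A_u^\theta)
&\ge\sum_{u\in[N]}d_uh_u+\sum_{uv\in E}\sum_{t=1}^T\lambda_{uv}^t\Big(L-\frac{J_{u,v}^t+J_{v,u}^t}{c}\Big)\label{t1}\\
&=L\sum_{e\in E}p_e+\sum_{u\in[N]}\Big(d_uh_u-\frac1c\sum_{w:\,uw\in E}\sum_{t=1}^T\lambda_{uw}^tJ_{u,w}^t\Big)\label{t2}\\
&\ge L\,\Phi_c(G),\label{t3}
\end{align}
where \eqref{t1} follows from Lemmas~\ref{lem:helpers} and~\ref{lem:pair}; \eqref{t2} uses \eqref{eq:lambda} with $s=1$; and \eqref{t3} follows from Lemma~\ref{lem:server} and the optimality of $p$. Since $K=r|E|$, the rate is at most $|E|/\Phi_c(G)$.
\end{proof}

\begin{remark}
Reliability was used only in \eqref{h1}. If it is weakened to $H(W_\theta\mid A_1^\theta,\dots,A_N^\theta,\cR)\le\varepsilon L$, then Lemma~\ref{lem:helpers} holds with $(1-\varepsilon)L$ in place of $L$. By Fano's inequality, the bound therefore also applies to schemes with vanishing probability of error. The proof also applies if the download is measured by the smaller quantity $H(A_u^\theta\mid Q_u^\theta)$.
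\end{remark}

\section{Retrieval schemes for simple graphs}\label{sec:simple}

We now show that Theorem~\ref{thm:upper} is tight when $r=1$. The scheme turns every star of a cover into one parity symbol. It extends the scheme of \cite{MNU26b} for edge-transitive graphs, which uses all the stars of a given size at each vertex.

\begin{theorem}\label{thm:simple}
The local PIR capacity of every simple graph $G$ is
\[
\Cl(G)=\frac{|E|}{\Phi_1(G)}.
\]
It is attained, over every finite field, by a linear scheme with deterministic queries.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, it suffices to construct the scheme. Take a rational optimal solution $y$ of \eqref{eq:primal} with $c=1$, and a positive integer $L$ for which all the numbers $Ly_S$ are integers. Form a list that contains $Ly_S$ copies of each star $S$. Every edge lies in at least $L$ stars of the list. Delete edges from stars, and discard empty stars, until every edge lies in exactly $L$ of them. This does not increase the total cost, which is thus at most $L\Phi_1(G)$.

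Index the $L$ symbols of the file $W_e$ by the stars $S$ of the list that contain $e$, and denote them by $W_e(S)$. The \emph{parity} of a star $S$ is $\sum_{e\in S}W_e(S)$, and its center can compute it. To retrieve $W_{uv}$, the user proceeds as follows.
\begin{itemize}
\item[(a)] It asks each of $u$ and $v$ for the parities of all the stars of the list centered at that server.
\item[(b)] For every star $S$ of the list that contains $uv$, with center $a\in\{u,v\}$, and for every other edge $aw\in S$, it asks the server $w$ for $W_{aw}(S)$.
\end{itemize}
Since $G$ is simple, every server $w$ in step (b) is a helper.

\medskip
\noindent\textbf{Rate:} Consider a star $S$ centered at $a$, and add up its contributions over all the $|E|$ requests. Its parity is downloaded for $d_a$ requests. Each of its $|S|$ edges, when requested, causes $|S|-1$ downloads in step (b). So $S$ contributes $\kappa_1(S)$ symbols, and the total download is at most $L\Phi_1(G)$.

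\medskip
\noindent\textbf{Privacy:} A server that stores the requested file receives only the query of step (a), which does not depend on the file.

\medskip
\noindent\textbf{Reliability:} For each of the $L$ stars $S$ containing $uv$, the user knows the parity of $S$ and all of its terms other than $W_{uv}(S)$. It recovers this symbol by subtraction.
\end{proof}

For many graphs the linear program has a closed-form solution. Recall that
\[
\psi_c(d)=\min_{b\in[d]}\Big(\frac{cd}{b}+b-1\Big).
\]
For $d\ge2$, the AM--GM inequality and the choice $b=\lceil\sqrt{cd}\,\rceil$ give
\begin{equation}\label{eq:psi}
2\sqrt{cd}-1\le\psi_c(d)\le2\sqrt{cd}-1+d^{-1/2}.
\end{equation}

\begin{corollary}\label{cor:families}
Let $G$ have minimum degree $\delta$. Then $\Cl(G)\le1/\psi_1(\delta)$, with equality in each of the following cases:
\begin{enumerate}
\item[1)] $G$ is regular;
\item[2)] $G$ is bipartite and all the vertices of one part have degree $\delta$;
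\item[3)] $G$ is a wheel, in which case $\Cl(G)=2/5$.
\end{enumerate}
Moreover, the path on $N\ge3$ vertices has capacity $(N-1)/(2N-4)$.
\end{corollary}

\begin{proof}
The constant vector $p_e=\psi_1(\delta)$ is feasible in \eqref{eq:dual}. Indeed, $b\psi_1(\delta)\le\delta+b(b-1)$ holds by definition for $b\le\delta$, and it holds for $b>\delta$ because $\psi_1(\delta)\le\delta\le b-1$. This proves the inequality.

Let $b$ attain the minimum in $\psi_1(\delta)$. A star with $b$ edges centered at a vertex of degree $\delta$ costs $\psi_1(\delta)$ per edge. So it suffices to cover every edge with total weight exactly $1$ by such stars. In case 1), give every star with $b$ edges the weight $\frac12\binom{\delta-1}{b-1}^{-1}$. In case 2), give the weight $\binom{\delta-1}{b-1}^{-1}$ to those centered in the specified part. In case 3) we have $\delta=3$, $b=2$ and $\psi_1(3)=5/2$, and each rim vertex takes the star formed by its spoke and the next rim edge.

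For the path, cover each of the two end edges from its leaf at cost $1$, and each remaining edge by a one-edge star at cost $2$. The total is $2N-4$. The same numbers form a feasible vector $p$ in \eqref{eq:dual}, so the cover is optimal.
\end{proof}

An edge-transitive graph is either regular or bipartite with constant degree on each part. Hence the corollary gives the capacity of all edge-transitive graphs. In particular, $\Cl(K_N)=(1+o(1))/(2\sqrt N)$ by \eqref{eq:psi}. The next example is not covered by the corollary.

\begin{example}
Let $G$ be the triangle on $\{1,2,3\}$ together with the edge $14$. Take the star $\{14\}$ centered at $4$, the star $\{12,23\}$ centered at $2$, and the star $\{13\}$ centered at $3$. Their costs are $1$, $4$ and $2$. With $L=1$, the answers are as follows.
\[
\begin{array}{c|cccc}
\text{request}&\text{server }1&\text{server }2&\text{server }3&\text{server }4\\ \hline
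W_{12}&-&W_{12}+W_{23}&W_{23}&-\\
W_{13}&-&-&W_{13}&-\\
W_{23}&W_{12}&W_{12}+W_{23}&W_{13}&-\\
W_{14}&-&-&-&W_{14}
\end{array}
\]
Each server behaves identically for all the files that it stores, and seven symbols are downloaded in total. The vector $p_{14}=1$, $p_{12}=p_{13}=p_{23}=2$ is feasible in \eqref{eq:dual}, so $\Cl(G)=4/7$.
\end{example}

\section{Retrieval schemes for complete multigraphs}\label{sec:multi}

The multigraph schemes of \cite{MNU26b} achieve the corresponding rate for the simple graph divided by $c$. For $K_N^{(r)}$ this is at most $1/(c\,\psi_1(N-1))$. We show that the factor $c$ need not be paid on the download from the helpers, because one helper symbol can serve both endpoints of the requested edge. The endpoints receive subset queries that differ in one file, as in \cite{CKGS98}, and the subsets are assigned to symbol positions by a random bijection, as in \cite{SGT23}.

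Fix $b\in[N-1]$ and let $L=2^r\binom{N-2}{b-1}$. Denote the files on the edge $aw$ by $W_{aw,1},\dots,W_{aw,r}$. Index the symbols of each of them by the pairs $(C,\ell)$, where $C$ is a set of $b+1$ servers that contains $a$ and $w$, and $\ell\in[2^r]$. Suppose that $W_{uv,i}$ is requested. For $B\subseteq[r]$, let $B'$ be the symmetric difference of $B$ and $\{i\}$.

\medskip
\noindent\textbf{Queries:} The user draws a uniformly random bijection $\sigma_u$ from the subsets of $[r]$ to $[2^r]$, and defines the bijection $\sigma_v$ by $\sigma_v(B')=\sigma_u(B)$. It sends $\sigma_u$ to $u$ and $\sigma_v$ to $v$. Every helper receives $(u,v,i,\sigma_u)$.

\medskip
\noindent\textbf{Answers:} For every set $C$ of $b+1$ servers that contains it and every nonempty $B\subseteq[r]$, the server $a\in\{u,v\}$ returns
\[
\alpha_a(C,B)=\sum_{w\in C\setminus\{a\}}\ \sum_{j\in B}W_{aw,j}(C,\sigma_a(B)).
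\]
We set $\alpha_a(C,\emptyset)=0$. For every set $C$ of $b+1$ servers that contains $u,v,w$ and every $B\subseteq[r]$, the helper $w$ returns
\[
\beta_w(C,B)=\sum_{j\in B}W_{uw,j}(C,\sigma_u(B))-\sum_{j\in B'}W_{vw,j}(C,\sigma_u(B)).
\]

\begin{theorem}\label{thm:multi}
For all $N\ge2$ and $r\ge1$,
\[
\Cl(K_N^{(r)})=\frac1{\psi_c(N-1)},
\]
and the scheme above attains this rate for a suitable $b$.
\end{theorem}

\begin{proof}
The constant vector $p_e=\psi_c(N-1)$ is feasible in \eqref{eq:dual} for $K_N$, so Theorem~\ref{thm:upper} gives the upper bound. We verify the properties of the scheme.

\medskip
\noindent\textbf{Reliability:} Let $C\supseteq\{u,v\}$ and $\ell\in[2^r]$, and let $B$ satisfy $\sigma_u(B)=\ell$. Then $\sigma_v(B')=\ell$, and
\[
\alpha_u(C,B)-\alpha_v(C,B')-\sum_{w\in C\setminus\{u,v\}}\beta_w(C,B)
=\sum_{j\in B}W_{uv,j}(C,\ell)-\sum_{j\in B'}W_{uv,j}(C,\ell).
\]
The right-hand side is $W_{uv,i}(C,\ell)$ if $i\in B$, and its negative otherwise. Hence the user recovers every symbol of $W_{uv,i}$.

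\medskip
\noindent\textbf{Privacy:} Whichever of its files is requested, a server receives a uniformly random bijection and nothing else.

\medskip
\noindent\textbf{Rate:} The servers $u$ and $v$ together return
\[
2(2^r-1)\binom{N-1}{b}=\frac{c(N-1)}{b}\,L
\]
symbols. The helpers return $b-1$ symbols for each of the $L$ pairs $(C,B)$ with $C\supseteq\{u,v\}$. Thus the rate is at least $\big(c(N-1)/b+b-1\big)^{-1}$, and the best choice of $b$ gives $1/\psi_c(N-1)$.
\end{proof}

By \eqref{eq:psi}, the capacity exceeds $1/(c\,\psi_1(N-1))$ by a factor that tends to $\sqrt c$ as $N$ grows. There is already a gain for the triangle with $r=2$, where the two rates are $2/5$ and $1/3$.

\section{Concluding remarks and open questions}\label{sec:conclusion}

We determined the local PIR capacity of all simple graphs and of all complete multigraphs. For simple graphs, neither randomized queries nor nonlinear answers increase the capacity. Several related questions remain open.

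\begin{enumerate}
\item[1)] What is the capacity of the other multigraphs? The scheme of Section~\ref{sec:multi} relies on common neighbors, and we do not expect Theorem~\ref{thm:upper} to be tight for triangle-free multigraphs in general.
\item[2)] Is there a similar formula when the files have unequal popularity, or when each file is stored on more than two servers? In the latter case two helpers may share a file of the answering server, and Lemma~\ref{lem:helpers} no longer applies.
\item[3)] For files of equal length, Theorem~\ref{thm:upper} also bounds the capacity under the stronger privacy requirements of \cite{NMU26}. Can the argument be refined to exploit the constraints that those requirements place on the helpers?
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{lem:copy}}\label{app:copy}

In addition to the order, fix the values of $\cR$, $F$ and $\tX^{<t}$. This fixes the answer functions and all the channels of the rounds before $t$, and it makes $V$ a function of $X_{P,w}$. All the distributions below are conditional on these values.

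For $a\in P$ and $w'\ne a$, call the pair $\{a,w'\}$ \emph{early} if $w'\prec_aw$, and \emph{late} if $w\prec_aw'$. Let $\cE$ be the set of early pairs. If $P=\{u,v\}$, then $\{u,v\}$ is early for both servers, by the assumption on $w$. Hence, in both cases of the lemma, no pair is both early and late, and every late pair has exactly one element in $P$. It follows that the following three objects are independent:
\begin{itemize}
\item[(I)] the pair $(X_{P,w},Z_{P,w}^{<t})$;
\item[(II)] the early files $X_\cE$;
\item[(III)] the family of all $(X_{aw'},Z_{a,w'}^{<t})$ with $a\in P$ and $w\prec_aw'$.
\end{itemize}
Moreover, the members of the family (III) are mutually independent.

The view $Y_{P,w}^t$ is a fixed function of $X_{P,w}$, (II) and (III). It lists the files in (II), the side information in (III), and the answers of the servers of $P$ computed from all these files. By Definition~\ref{def:channel}, the pair $(\tX_\cE^t,Z_{P,w}^t)$ is the same function of $X_{P,w}$, of $\tX_\cE^t$, and of the fresh files and channel outputs drawn in step (a) of the channels $\Gamma_{a,w}^t$, $a\in P$.

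Now $\tX_\cE^t$ has the distribution of (II). Here it is essential that $u$ and $v$ use the same reference database, so that they see the same copy of $X_{uv}$. The fresh draws have the distribution of (III), because they pass through the same channels of the earlier rounds and are independent for different late pairs. These two objects are independent of each other and jointly independent of (I). Consequently,
\[
\big(X_{P,w},\ Z_{P,w}^{<t},\ Y_{P,w}^t\big)\quad\text{and}\quad
\big(X_{P,w},\ Z_{P,w}^{<t},\ (\tX_\cE^t,Z_{P,w}^t)\big)
\]
have the same distribution. Since $\tX_\cE^t$ is independent of (I), we obtain
\[
I(V;Y_{P,w}^t\mid Z_{P,w}^{<t})
=I(V;\tX_\cE^t,Z_{P,w}^t\mid Z_{P,w}^{<t})
=I(V;Z_{P,w}^t\mid Z_{P,w}^{<t},\tX_\cE^t).
\]

The databases $\tX^t,\dots,\tX^T$ are independent of all the variables in the first expression taken together. Their entries other than $\tX_\cE^t$ are independent of all the variables in the last expression taken together. We may therefore condition both expressions on all of $\tX^t,\dots,\tX^T$ without changing them. Averaging over $\cR$, $F$ and $\tX^{<t}$ completes the proof. \qed

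\end{document}
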